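\documentclass[seceq]{ptptex}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\notypesetlogo

\title{Exact Static Solitons of an Open Peierls Chain\\ between Unequal Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
We study the mean-field steady states of an open Takayama--Lin-Liu--Maki chain whose two reservoirs differ in temperature, chemical potential and coupling strength. No ansatz is made for the lattice distortion, and self-consistency is imposed up to the contacts. We prove that every steady state of a long chain is reflectionless in the bulk, with one band structure throughout. Solitons and uniform domains obey a common gap equation, which we obtain in closed form. It differs from the known equation because the boundary layers change the occupation of the bulk states. Finally, in a range of reservoir parameters that does not shrink with the length, we prove that an exact one-soliton steady state exists and that the soliton sits at the center of the chain.
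}

\begin{document}
\maketitle

\section{Introduction}

A conductor placed between two reservoirs reaches a nonequilibrium steady state (NESS) in which each scattering state is filled by the reservoir it comes from. If the conductor has an order parameter, the order parameter and the scattering states determine each other. The forces in this problem are generally not conservative,\cite{Bode} so there is no free energy to minimize.

The Takayama--Lin-Liu--Maki (TLM) chain\cite{TLM} is a basic example. Ajisaka, Nishimura, Tasaki and Terasaki\cite{ANTT} studied its uniform NESS. Ajisaka, Tasaki and Terasaki\cite{ATT} then found that the kink $\Delta_0\tanh\Delta_0(x-x_0)$ satisfies the self-consistent equation far from the ends of a long chain, and derived an equation for $\Delta_0$. They later added polarons.\cite{polaron} Wang {\it et al.}\cite{Wang} observed soliton lattices numerically in the discrete model under a voltage bias. On the infinite line at equilibrium, static solitons are known to be reflectionless.\cite{DHN,TN}

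The analytical works on the open chain insert a prescribed profile and disregard the equation near the contacts. They leave open whether an exact NESS with a soliton exists. They also leave its amplitude uncertain. Every fermion in the bulk has crossed a boundary layer, so the layers decide how much each reservoir contributes, however long the chain is.

Here we treat the full equation. In \S3 we show that it forces a linear relation among the entries of the transfer matrix at every length. In \S4 we deduce the bulk structure of all solutions (Theorem~\ref{thm1}) and the exact gap equation (Theorem~\ref{thm2}). For a symmetric voltage bias at a common temperature this proves the equation of Ref.~\citen{ATT}, and for unequal reservoirs it corrects that equation. In \S5 we construct exact one-soliton states (Theorem~\ref{thm3}).

Several tools are borrowed. The Lax matrix of \S3 is that of time-dependent BCS theory,\cite{YAKE} with position in place of time. Reading a differential equation off the diagonal Green function follows Ref.~\citen{BD}. The use of nodal classes in degree theory is due to Rabinowitz.\cite{Rab}

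\section{Open TLM Model and the Self-consistent Equation}

We use the spinless model of Ref.~\citen{ATT}, with $\hbar$ and the Fermi velocity equal to one. The mean-field operator $H=-i\sigma_y\partial_x+\Delta(x)\sigma_x$ acts on $\Psi=(d,e)^T$ for $0<x<\ell$. Reservoir $\nu=L,R$ has Fermi function $f_\nu$, temperature $T_\nu>0$ and chemical potential $\mu_\nu$. The contacts are of wide-band type: in the notation of Ref.~\citen{ATT}, $\widetilde\xi_-=i\gamma_L$ and $\widetilde\eta_-=i\gamma_R$ with $\gamma_\nu=e^{-2s_\nu}>0$. We write ${\cal P}$ for the six parameters $T_\nu,\mu_\nu,\gamma_\nu$.

We replace the sharp energy cutoff by the factor $w(E)=\Lambda^2/(E^2+\Lambda^2)$ and put
\begin{equation}
F_\nu(E)=w(E)\,[f_\nu(-E)-f_\nu(E)] .
\end{equation}
These functions are odd. They are holomorphic and $O(|z|^{-2})$ in a strip $|\im z|\le4\eta$. Throughout, $z=E+iy$ and $f^*(z)=\overline{f(\bar z)}$. Constants $C$ do not depend on $\ell\geq1$ or on the solution, and are locally uniform in ${\cal P}$.

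In the variables $\psi=(u,v)^T=2^{-1/2}(e+id,\,e-id)^T$, the eigenvalue equation is
\begin{equation}
\psi'=A\psi,\qquad A=iz\sigma_z+\Delta\sigma_x . \label{ZS}
\end{equation}
Eliminating the reservoirs gives the outgoing conditions $d(0)=i\gamma_Le(0)$ and $e(\ell)=i\gamma_Rd(\ell)$. They read $u(0-)=0$ and $v(\ell+)=0$ if we define
\[
\psi(0+)=e^{s_L\sigma_x}\psi(0-),\qquad \psi(\ell+)=e^{s_R\sigma_x}\psi(\ell-).
\]
The transfer matrix from $0-$ to $\ell+$ is entire and has the form
\[
M=\begin{pmatrix}a^*&b^*\\ b&a\end{pmatrix},\qquad aa^*-bb^*=1,\qquad M(-\bar z)=\overline{M(z)} .
\]
Put $t=1/a$, $r_L=b/a$ and $r_R=b^*/a$, so that $a^*/a=r_Lr_R+t^2$. The states incident from the two reservoirs are given by
\[
\psi_L(0-)=\binom{1}{-r_L},\quad \psi_L(\ell+)=\binom t0,\qquad
\psi_R(0-)=\binom0t,\quad\psi_R(\ell+)=\binom{r_R}1 .
\]
They are occupied with weight $f_\nu\,dE/2\pi$. The quantity $\Psi^\dag\sigma_x\Psi=2\,\im u_\nu\bar v_\nu$ is odd in $E$, and $\re u_\nu\bar v_\nu$ is even. The condition $\Delta=-\pi\lambda\langle\Psi^\dag\sigma_x\Psi\rangle$ therefore becomes
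\begin{equation}
\Delta(x)={\cal F}(\Delta)(x)\equiv\frac{\lambda}{2i}\sum_\nu\int_{-\infty}^\infty F_\nu\,u_\nu\bar v_\nu\,dE,\qquad 0<x<\ell . \label{self}
\end{equation}
A {\it solution} always means a real $\Delta\in C[0,\ell]$ that satisfies (\ref{self}) on the whole interval. We put $c=2/(\pi\lambda)$.

Let $G(x,z)$ be the matrix with $G\psi_L=\psi_L$ and $G\psi_R=-\psi_R$, and let $g=G_{11}$. For a bounded profile on the whole line, $G$ is defined in the same way from the solutions decaying at $+\infty$ and $-\infty$. By Weyl theory,\cite{LS} $ig$ is the trace of the diagonal Green function, and $\pi^{-1}\re g\,dE$ is the local density of states, whose support is the spectrum. The profile is {\it reflectionless} on a set of energies if $v_L/u_L=\overline{u_R/v_R}$ almost everywhere on that set.

\begin{lemma}\label{est}
The map ${\cal F}$ is continuous and compact, and $\|{\cal F}(\Delta)\|_\infty\le\Lambda/c$. Hence (\ref{self}) has a solution for every $\ell$. The solutions are equicontinuous, uniformly in $\ell$. For $y>0$ they satisfy $|r_\nu|\le1$, $|t|\le e^{-y\ell}$ and
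\begin{equation}
\|G\|\le C(1+y^{-1}),\qquad
|\psi_L|^2+|\psi_R|^2\le C(1+y^{-1})\big(e^{-2yx}+e^{-2y(\ell-x)}\big). \label{weyl}
\end{equation}
Moreover $r_\nu(iy)\to\tanh s_\nu$ as $y\to\infty$, uniformly in $\ell$, and
\begin{equation}
\partial_z\ln a=-i\int_0^\ell g\,dx . \label{friedel}
\end{equation}
\end{lemma}
The proof is given in the Appendix.

\section{An Exact Relation at Finite Length}

Write ${\cal H}[f](z)=\pi^{-1}\int f(E')(z-E')^{-1}dE'$ and $\chi_\nu=c\cosh2s_\nu+{\cal H}[F_\nu]$. The boundary values of $\chi_\nu$ at $E\pm i0$ are $\chi_\nu^\pm=W_\nu\mp iF_\nu$, where
\begin{equation}
W_\nu(E)=c\cosh 2s_\nu+\frac1\pi\,{\rm P}\!\!\int\frac{F_\nu(E')}{E-E'}\,dE' . \label{W}
\end{equation}
We define the known function
\begin{equation}
\kappa=\chi_L^-+\chi_R^+=W_L+W_R+i(F_L-F_R),
\end{equation}
and, for $y>0$, the unknown functions $\beta_\nu=c\sinh2s_\nu+{\cal H}[F_\nu\bar r_\nu]$ and $p_\nu=\beta_\nu r_\nu$. Moving the contour gives
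\begin{equation}
\beta_\nu^*(z)=c\sinh2s_\nu+\frac1\pi\int_{\im\zeta=4\eta}\frac{F_\nu(\zeta)r_\nu(\zeta)}{z-\zeta}\,d\zeta . \label{beta}
\end{equation}
Thus $\beta_\nu$ is holomorphic for $y\ge-3\eta$, and there $|\beta_\nu-c\sinh2s_\nu|\le C/(1+|z|)$. Likewise $\kappa$ is holomorphic for $|y|\le3\eta$ and tends to $c\cosh2s_L+c\cosh2s_R$. These bounds do not depend on $\ell$, although $r_\nu$ oscillates ever faster on the real axis.

\begin{lemma}
Every solution satisfies
\begin{equation}
\kappa\,b=\beta_L^*\,a+\beta_R\,a^*\qquad(|y|\le3\eta). \label{key}
\end{equation}
\end{lemma}

\pf The matrix $S=\sum_\nu F_\nu\psi_\nu\psi_\nu^\dag\sigma_z$ obeys $S'=[A,S]$ at real energies. Hence ${\cal L}=c\sigma_z+{\cal H}[S]$ obeys
\[
{\cal L}'=[A,{\cal L}]+\Big[\sigma_z,\ c\Delta\sigma_x-\frac i\pi\int S\,dE\Big].
\]
The last term vanishes by (\ref{self}). After conjugation with the contact matrices we have $M{\cal L}(0-)={\cal L}(\ell+)M$. At $z=E+i0$, the first column of ${\cal L}(0-)$ is $(\chi_L^+,\,-\beta_L^*+2iF_Lr_L)^T$ and the second row of ${\cal L}(\ell+)$ is $(\beta_R,\,-\chi_R^+)$. The $(2,1)$ entry of the identity is (\ref{key}) for real $z$, and the rest follows by analytic continuation. \eop

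Multiplying (\ref{key}) by $b^*/(aa^*)$ gives, on the real axis,
\begin{equation}
\kappa\,(1-|t|^2)=\bar p_L+p_R . \label{sum}
\end{equation}
Next put $m_{L}=\kappa\kappa^*+\beta_L\beta_L^*-\beta_R\beta_R^*$, $m_R=2\kappa\kappa^*-m_L$ and
\[
K_L=\begin{pmatrix}m_L&2\kappa\beta_L\\-2\kappa^*\beta_L^*&-m_L\end{pmatrix},\qquad
K_R=\begin{pmatrix}m_R&-2\kappa\beta_R^*\\2\kappa^*\beta_R&-m_R\end{pmatrix}.
\]
Equation (\ref{key}) and its conjugate give $MK_L=K_RM$, entry by entry. So the solution $K(x,z)$ of $K'=[A,K]$ that starts from $K_L$ at $0-$ arrives at $K_R$ at $\ell+$. It satisfies $K^*=-\sigma_xK\sigma_x$, where $*$ acts on each entry, and $K^2$ is the scalar
\begin{equation}
D=m_L^2-4\kappa\kappa^*\beta_L\beta_L^* .
\end{equation}
On the real axis $D=\big[|\kappa|^2-(|\beta_L|+|\beta_R|)^2\big]\big[|\kappa|^2-(|\beta_L|-|\beta_R|)^2\big]$. This tends to a positive constant as $E\to\pm\infty$, uniformly in $\ell$.

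Evaluation at the two ends shows that
\[
K\psi_L=q\psi_L+2\kappa^*\beta_Rt\,\psi_R,\qquad K\psi_R=-q\psi_R+2\kappa\beta_Lt\,\psi_L,
\]
where
\begin{equation}
q=m_L-2\kappa p_L=m_R-2\kappa^*p_R,\qquad q^2=D-4\kappa\kappa^*\beta_L\beta_Rt^2 . \label{q}
\end{equation}
Since $\det(\psi_L,\psi_R)=t$, (\ref{weyl}) yields
\begin{equation}
\|K-qG\|\le Cy^{-1}\big(e^{-2yx}+e^{-2y(\ell-x)}\big)\qquad(0<y\le3\eta). \label{KG}
\end{equation}
In particular $\|K\|\le C/|y|$ on both sides of the real axis. The function $\|K\|^{1/2}$ is subharmonic in $z$, and $|y|^{-1/2}$ is locally integrable. Averaging over discs of radius $\eta$ gives
\begin{equation}
\|K(x,z)\|\le C\qquad(0<x<\ell,\ |y|\le2\eta). \label{Kb}
\end{equation}

\section{Gap Equation for Solitons}

\subsection{Long-Chain Limit}

Let $\Delta_j$ be solutions with $\ell_j\to\infty$ and with constant or convergent parameters ${\cal P}_j$. Along a subsequence, $r_\nu$ and $\beta_\nu$ converge locally uniformly, and $|t|^2$ converges weak-$*$ on $\mathbb R$ to a function ${\cal T}$. We call such a subsequence a {\it convergent sequence}, and keep the symbols $r_\nu,\beta_\nu,p_\nu,m_\nu,q,D$ for the limits. A {\it bulk limit} is a locally uniform limit of $\Delta_j(x_j+\cdot)$ along a further subsequence, where $x_j\to\infty$ and $\ell_j-x_j\to\infty$. By Lemma~\ref{est}, every such choice of $x_j$ produces one.

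The limit $D$ is holomorphic near $\mathbb R$ and positive near $\pm\infty$, so it has finitely many real zeros. Let $\Sigma$ be the closure of $\{D>0\}$. It is a symmetric finite union of intervals. By (\ref{q}), $q^2=D$. Thus $q$ is continuous up to the real axis, real on $\Sigma$, and imaginary in the gaps of $\Sigma$.

Boundary values of uniformly bounded holomorphic functions converge weak-$*$, so (\ref{sum}) holds in the limit with ${\cal T}$ in place of $|t|^2$. Together with (\ref{q}) it gives $|\kappa|^2{\cal T}=\re q$. Hence, almost everywhere,
\begin{align}
&{\cal T}>0,\quad \kappa p_L\in\mathbb R,\quad\bar\kappa p_R\in\mathbb R&&\text{on }\Sigma, \label{band}\\
&{\cal T}=0,\quad \bar p_L+p_R=\kappa&&\text{off }\Sigma. \label{gap}
\end{align}

\begin{theorem}\label{thm1}
Every bulk limit of a convergent sequence has essential spectrum $\Sigma$ and is reflectionless on $\Sigma$. Its eigenvalues are zeros of $D$.

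Suppose that one bulk limit tends to $\pm\Delta_0$, with $\Delta_0>0$, as $x\to+\infty$ or as $x\to-\infty$. Then $\Sigma=\{|E|\ge\Delta_0\}$, so all uniform domains have the same amplitude. In this case every bulk limit without nonzero eigenvalues equals $\pm\Delta_0$ or $\pm\Delta_0\tanh\Delta_0(x-x_0)$.
\end{theorem}

\pf By (\ref{Kb}), $K(x_j+x,z)$ converges along a subsequence to a function $K$ that is holomorphic near $\mathbb R$. By (\ref{KG}), the matrix $G$ of the bulk limit equals $K/q$. Where $D<0$, $g$ is holomorphic and imaginary, so there is no spectrum. Where $D>0$, $g$ is real and $G_{21}=-\bar G_{12}$. Then $g^2=1+|G_{12}|^2$, so $g\ge1$, and
\[
v_L/u_L=G_{21}/(1+g)=-\bar G_{12}/(1+g)=\overline{u_R/v_R}.
\]
This proves the first part. Under the further hypothesis, a diagonal argument shows that the constant $\pm\Delta_0$ is itself a bulk limit. This determines $\Sigma$.

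Let $k(z)=i\sqrt{\Delta_0^2-z^2}$, which is holomorphic off $\Sigma$. Since $D/k^2\ge0$ on $\mathbb R$, the ratio $q/k$ extends from $y>0$ holomorphically across $\mathbb R$ and is real there. So $kG$ extends by reflection to a meromorphic function with only real poles. By (\ref{weyl}) they are simple and differ from $\pm\Delta_0$. None lies inside $\Sigma$, where $g\ge1$ and $g\ge|G_{12}|$. Those in the gap are eigenvalues.

If there is no nonzero eigenvalue, $Q=zkG$ is therefore entire. By (\ref{weyl}) and the averaging used for (\ref{Kb}), it is a polynomial of degree two. Since $G(x,iy)\to\sigma_z$, we have $Q=z^2\sigma_z+zQ_1+Q_0$. Comparing powers of $z$ in $Q'=[A,Q]$ and $Q^2=z^2(z^2-\Delta_0^2)$ gives
\[
Q_1=-i\Delta\sigma_x,\qquad Q_0=\tfrac12(\Delta^2-\Delta_0^2)\sigma_z-\tfrac i2\Delta'\sigma_y,\qquad Q_0^2=0 .
\]
Thus $\Delta'^2=(\Delta^2-\Delta_0^2)^2$, whose bounded solutions are those listed. \eop

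The relation between the width and the amplitude of the kink, assumed in Ref.~\citen{ATT}, is thus forced by self-consistency.

\subsection{Self-consistent Amplitude}

For $|E|\ge\Delta_0$ let $\vartheta(E)$ be the smooth odd function with $\kappa e^{-i\vartheta}\in\mathbb R$ and $\vartheta(\pm\infty)=0$. It exists even if $\kappa$ has real zeros, because $\kappa/\kappa^*$ is holomorphic and unimodular on $\mathbb R$. Thus $\tan\vartheta=(F_L-F_R)/(W_L+W_R)$. Define
\begin{align}
\Phi(E)&=F_R\cos\vartheta+W_R\sin\vartheta=F_L\cos\vartheta-W_L\sin\vartheta,\\
h(E)&=\frac{2|E|\sqrt{E^2-\Delta_0^2}}{\pi}\ {\rm P}\!\!\int_{\Delta_0}^\infty\frac{\vartheta(E')\,dE'}{\sqrt{E'^2-\Delta_0^2}\,(E'^2-E^2)},\\
h_\infty&=-\frac2\pi\int_{\Delta_0}^\infty\frac{\vartheta(E')\,dE'}{\sqrt{E'^2-\Delta_0^2}} .
\end{align}
These quantities depend only on $\Delta_0$ and the parameters of the model.

\begin{theorem}\label{thm2}
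If $\Sigma=\{|E|\ge\Delta_0\}$ with $\Delta_0>0$, then
\begin{equation}
\frac{\cosh h_\infty}{\lambda}=\int_{\Delta_0}^\infty\frac{\Phi(E)\cosh h(E)}{\sqrt{E^2-\Delta_0^2}}\,dE . \label{main}
\end{equation}
In particular, (\ref{main}) holds for the amplitude of every uniform domain, soliton or polaron that occurs as a bulk limit, for arbitrary ${\cal P}$.
\end{theorem}

\pf Define $\Pi=\chi_R-p_R$ for $y>0$ and $\Pi=p_L^*-\chi_L$ for $y<0$. This function is bounded. By (\ref{gap}) its boundary values agree on the gap, so it is holomorphic off $\Sigma$. By (\ref{band}),
\[
\im\big(\Pi(E\pm i0)\,e^{-i\vartheta}\big)=-\Phi\qquad\text{on }\Sigma .
\]
Lemma~\ref{est} gives $p_\nu(i\infty)=c\sinh2s_\nu\tanh s_\nu=c(\cosh 2s_\nu-1)$, and hence $\Pi(\pm i\infty)=\pm c$.

This is a scalar Hilbert problem,\cite{Mus} and (\ref{main}) is its solvability condition. To see this, let
\[
X(z)=\frac{2zk(z)}\pi\int_{\Delta_0}^\infty\frac{\vartheta(E')\,dE'}{\sqrt{E'^2-\Delta_0^2}\,(E'^2-z^2)} .
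\]
It is bounded, because $\vartheta$ and $\vartheta'$ are $O(E^{-2})$. It satisfies $X(E\pm i0)=\pm h+i\vartheta$ on $\Sigma$, and $X(\pm i\infty)=\pm h_\infty$. Hence $Y=\Pi e^{-X}$ is bounded and holomorphic off $\Sigma$, with
\[
\im Y(E\pm i0)=-\Phi e^{\mp h},\qquad Y(\pm i\infty)=\pm c\,e^{\mp h_\infty}.
\]
Put $z=\Delta_0\sin\zeta$. This maps the strip $|\re\zeta|<\pi/2$ onto $\mathbb C\setminus\Sigma$, and the points $\pm\pi/2+i\tau$ to $\pm\Delta_0\cosh\tau$. Apply Cauchy's theorem to $Y\,d\zeta$ on the rectangle $|\re\zeta|\le\pi/2$, $|\im\zeta|\le\tau_0$. Take the real part and let $\tau_0\to\infty$. The horizontal sides converge by Lindel\"of's theorem and bounded convergence. Since $\Phi$ is odd, we obtain
\[
4\int_0^\infty\Phi\cosh h\,d\tau=\pi\big[Y(i\infty)-Y(-i\infty)\big]=\frac4\lambda\cosh h_\infty ,
\]
which is (\ref{main}). \eop

\subsection{Effect of the Boundary Layers}

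If $T_L=T_R$ and $\mu_L=-\mu_R$, then $F_L=F_R$ and $\vartheta=h=0$. In this case (\ref{main}) is the final gap equation of Ref.~\citen{ATT}, written with our cutoff, and it holds for all $\gamma_L,\gamma_R$.

Otherwise, suppose that $W_L+W_R$ does not vanish on $\Sigma$. Then $\vartheta$ and $h$ are of first order in $F_L-F_R$. Up to terms of second order, (\ref{main}) reads
\begin{equation}
\frac1\lambda=\int_{\Delta_0}^\infty\frac{W_RF_L+W_LF_R}{W_L+W_R}\,\frac{dE}{\sqrt{E^2-\Delta_0^2}} . \label{first}
\end{equation}
For wide-band contacts, the two-temperature equation of Ref.~\citen{ATT} is (\ref{first}) with $W_\nu$ replaced by $c\cosh2s_\nu$, that is, with the integral in (\ref{W}) omitted. The boundary layers therefore change the weights of the reservoirs already at first order, unless $|s_L|=|s_R|$. This change does not vanish as $\ell\to\infty$.

\section{Existence of the Static Soliton}

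Let ${\cal P}_0$ be the equilibrium point $T_\nu=T$, $\mu_\nu=0$, $\gamma_\nu=1$. There $F_\nu=F\equiv w\tanh(E/2T)$, $W_\nu=W$ and $\kappa=2W$. We assume that $T$ is below the Peierls temperature, that is, $W(0)<0$.

\begin{theorem}\label{thm3}
There are a neighborhood ${\cal U}$ of ${\cal P}_0$ and a length $\ell_0$ such that (\ref{self}) has, for all ${\cal P}\in{\cal U}$ and $\ell\ge\ell_0$, a solution $\Delta_\ell$ with the following property. Fix ${\cal P}$. Every sequence of lengths tending to infinity has a subsequence along which, for one choice of sign,
\begin{equation}
\sup_{\xi_\ell\le x\le\ell-\xi_\ell}\big|\Delta_\ell(x)\mp\Delta_0\tanh\Delta_0(x-x_\ell)\big|\to0\quad\text{whenever }\xi_\ell\to\infty . \label{kink}
\end{equation}
Here $\Delta_0>0$ solves (\ref{main}), and $x_\ell/\ell\to1/2$.
\end{theorem}

The point is that ${\cal U}$ does not depend on $\ell$. We label the solutions by the zeros of $b$, compute a Leray--Schauder degree at ${\cal P}_0$, and use \S4 to show that the label survives when ${\cal P}$ moves.

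\subsection{Nodal Classes at Equilibrium}

With $\omega_n=(2n+1)\pi T$, the partial fraction expansion of $\tanh$ gives
\begin{equation}
(E^2+\Lambda^2)W=c(E^2+\Lambda^2)+4T\Lambda^2\sum_{n\ge0}\frac{E^2-\omega_n\Lambda}{(\Lambda+\omega_n)(E^2+\omega_n^2)} . \label{mono}
\end{equation}
The right-hand side increases strictly with $E^2$. So for every $c>0$, either $W\ge0$, or $W$ has the sign of $E^2-E_0^2$ for some $E_0>0$.

\begin{lemma}\label{pos}
Suppose that $2W\sigma=\bar p_L+p_R$ on $\mathbb R$, where $\sigma\ge0$, $\sigma\not\equiv0$, and $p_L,p_R$ belong to the Hardy space $H^1$ of the upper half-plane. Then $W$ changes sign, $p_L=p_R\equiv p$, and $\re[(z^2-E_0^2)p]>0$ for $y>0$.
\end{lemma}

\pf We have $\int W\sigma\,dE=0$ and $p_\nu(z)=(\pi i)^{-1}\int W\sigma\,(E'-z)^{-1}dE'$. It follows that
\[
\re[(z^2-E_0^2)p]=\frac y\pi\int\frac{(E'^2-E_0^2)W\sigma}{|E'-z|^2}\,dE'>0 .
\]
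\eop

Consider a nonzero solution at ${\cal P}_0$. The trace formula\cite{FT} $\pi\int\Delta^2dx=\int\ln(1+|b|^2)dE$ shows that $b\not\equiv0$. By (\ref{beta}) and (\ref{key}), $\beta_\nu$ and $r_\nu$ are $O(1/E)$ on $\mathbb R$. So Lemma~\ref{pos} applies to (\ref{sum}).

The function $(z^2-E_0^2)p$ is holomorphic across $\mathbb R$ and has positive real part above it. It therefore has no zeros for $y>0$, and only simple zeros on $\mathbb R$. Since $p=\beta_Lb/a=\beta_Rb^*/a$, {\it all zeros of $b$ are real and simple, and $b(\pm E_0)\neq0$.} We call the number of zeros in $(-E_0,E_0)$ the {\it class} of the solution. By Rouch\'e's theorem it is locally constant, also when $c$ varies.

\begin{lemma}\label{deg}
For large $\ell$, the solutions of class one at ${\cal P}_0$ have total Leray--Schauder degree $-2$.
\end{lemma}

\pf First-order perturbation theory shows that ${\cal F}'(0)$ has the kernel $\frac\lambda2\int F\sin(2E|x-x'|)\,dE$. Thus ${\cal F}'(0)={\cal A}/c$, where ${\cal A}$ is the compression to $[0,\ell]$ of the convolution that multiplies $e^{2iEx}$ by $c-W(E)$. The compact self-adjoint operator ${\cal A}$ does not depend on $c$. Let $c_0\ge c_1\ge\cdots$ be its positive eigenvalues.

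Let $\varphi$ be a complex eigenfunction for $c_n$, and put $b(z)=\int_0^\ell\varphi\, e^{iz(2x-\ell)}dx$. With $c=c_n$, the eigenvalue equation says that $2Wb=\beta_L^*e^{-iE\ell}+\beta_Re^{iE\ell}$ for some $\beta_\nu\in H^2$. These continue across $\mathbb R$ as in (\ref{beta}). Multiplying by $b^*$, we can apply Lemma~\ref{pos} with $\sigma=|b|^2$. So $\varphi$ has a class, and $b(E_0)\ne0$. The latter implies that $c_n$ is simple.

The class is $n$. To see this, add $\tau/(E^2+\Lambda^2)$ to the multiplier and let $\tau$ run from $0$ to $\infty$. This preserves the monotonicity in (\ref{mono}) and raises the eigenvalues. They stay simple, and the class does not change. After division by $\tau$, the kernel tends to a multiple of $e^{-2\Lambda|x-x'|}$, whose eigenfunctions are trigonometric. For the one with index $n$,
\[
b\propto\frac{\sqrt{E^2+\Lambda^2}\,\sin[\Theta(E)-\Theta(E_0)]}{E^2-E_0^2},\qquad \Theta(E)=E\ell+\arctan\frac E\Lambda,
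\]
with $\Theta(E_0)=(n+1)\pi/2$. This has $n$ zeros in $(-E_0,E_0)$.

Now decrease $c$ from infinity to its given value. While $W\ge0$ there is no nonzero solution, by Lemma~\ref{pos}. Solutions of class one are bounded, and they form an open and closed subset of the nonzero solutions. They can approach $\Delta=0$ only at $c=c_1$, and near that point all small nonzero solutions have class one. As $c$ passes $c_1$, the index of $\Delta=0$ changes from $-1$ to $+1$. So class one has degree $-2$ for $c<c_1$. Finally, the given $W$ is negative on an interval, so the min-max principle gives $c<c_1$ for large $\ell$. \eop

\subsection{Zeros of the Reflection Amplitude in a Long Chain}

\begin{lemma}\label{zeros}
The following statements hold for any convergent sequence.

{\rm(i)} If $z_j\to E\in\mathbb R$, $\im z_j\ge0$, and $a_j(z_j)$ is bounded, then $E$ lies in the spectrum of a bulk limit. The same is true if $E$ is a limit of zeros of $b_j$ and $\beta_L(E)\beta_R(E)\ne0$.

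{\rm(ii)} Suppose that $b_j$ has a bounded number of zeros in an open disc $V$ centered on $\mathbb R$. Suppose also that, for some $\varrho_j>0$, the $\beta_{\nu,j}/\varrho_j$ are bounded and both $r_{\nu,j}/\varrho_j$ have nonzero meromorphic limits in $0<y<2\eta$. Then ${\cal T}=0$ on $V\cap\mathbb R$.
\end{lemma}

\pf (i) Let $M_j(x)$ be the transfer matrix from $0-$ to $x$ at $z_j$. Its norm is at least one, is bounded at both ends, and changes at a bounded logarithmic rate. If the maximum of the norm stays bounded, take $x_j=\ell_j/2$. Otherwise take a maximum point, which then recedes from both ends along a subsequence. In either case $M_j(x_j+\cdot)/\|M_j(x_j)\|$ converges along a subsequence to a nonzero bounded solution of (\ref{ZS}) for a bulk limit. Cutting it off gives a Weyl sequence at $E$.

At a zero $z_j$ of $b_j$ we have $aa^*=1$ and, by (\ref{key}), $a^2=-\beta_R/\beta_L^*$. So $a_j$ is bounded at $z_j$ and at $\bar z_j$, and the first statement applies.

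(ii) Pass to a subsequence along which the zeros converge. Consider a small disc in $V$, centered on $\mathbb R$, that avoids their limits and the zeros of $\kappa$. There $U_j=\ell_j^{-1}\ln|b_j/\varrho_j|$ is harmonic, and it is bounded above by (\ref{key}). Since $b=ar_L$, $b^*=ar_R$ and $|a|\ge e^{y\ell}$ for $y>0$, a subsequence converges to a harmonic function $U\ge|y|$. The minimum principle gives $U>0$ also on the real diameter. There (\ref{key}) yields $|a_j|\ge|\kappa b_j|/(C\varrho_j)\to\infty$. \eop

Since $(F/E)'<0$ for $E>0$, the equilibrium gap equation $1/\lambda=\int_{\Delta_*}^\infty F\,(E^2-\Delta_*^2)^{-1/2}dE$ has a unique root $\Delta_*$.

\begin{lemma}\label{lim}
Consider a convergent sequence with ${\cal P}_j\to{\cal P}_0$ and ${\cal T}\not\equiv1$, such that $b_j$ has at most one zero in $|z|<E_0$. Then:

{\rm(a)} $\Sigma=\{|E|\ge\Delta_*\}$ and $\Delta_*>E_0$.

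{\rm(b)} $r_\nu\neq0$ for $y>0$, and $\beta_\nu\ne0$ on the gap.

{\rm(c)} $m_L=m_R=4W^2$. The function $D/W^2$ is holomorphic. Its only nonzero real zeros are $\pm\Delta_*$, and they are simple.

\noindent The hypotheses hold for every convergent sequence of class-one solutions at ${\cal P}_0$.
\end{lemma}

\pf Lemma~\ref{pos} applies with $\sigma=1-{\cal T}$. So $p_L=p_R=p$, and $r_\nu\ne0$ for $y>0$. By (\ref{q}), $m_L=m_R=4W^2$, and therefore $D/W^2$ is holomorphic. Lemma~\ref{zeros}(ii) with $\varrho_j=1$ gives ${\cal T}=0$ on $(-E_0,E_0)$. Hence $W{\cal T}\ge0$.

The bounded function $N=i(\chi_L-p)$ has boundary values $F+i(W-p)$, with imaginary part $W{\cal T}$. It satisfies $N(-\bar z)=-\overline{N(z)}$. Consequently
\begin{equation}
\frac{N(z)}z=\frac2\pi\int_0^\infty\frac{W{\cal T}\,dE'}{E'^2-z^2},\qquad \frac{D}{16W^2}=(W-p)^2=-(N-F)^2 . \label{N}
\end{equation}
On the positive part of any gap, $(N-F)/E$ is strictly increasing, and it vanishes at every positive gap edge. So the only gap is the central one, and $D/W^2$ has no nonzero zero inside it. Theorem~\ref{thm2} identifies its edge as $\Delta_*$.

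For $E>0$ and small $y$, (\ref{N}) and $(F/E)'<0$ give $\im[(N-F)/z]\ge{\rm const}\cdot y$. So positive zeros of $D/W^2$ have order at most two. The order at $\Delta_*$ is odd, and hence equal to one. Inside $\Sigma$ we have $N-F=iW{\cal T}$ with $W{\cal T}\ge0$, so a zero would have order at least four. This proves (c).

A holomorphic function with positive real part in the upper half-plane cannot vanish faster than $y$ at a real point. Hence $p(E_0)\ne0$, and (\ref{N}) shows that $E_0$ is not a gap edge. This proves (a). Elsewhere on the gap $\re p=W\ne0$. Since $|\beta_\nu|\ge|p|$, (b) follows.

It remains to exclude ${\cal T}\equiv1$ for class-one solutions. Let $\varrho_j$ be the sum of the $L^2$ norms of $r_L$ and $r_R$ on the line $y=4\eta$. By (\ref{beta}), $|\beta_\nu|\le C\varrho_j/(1+|z|)$. Choose a line in $0<y<2\eta$ free of zeros of $W$. On it, (\ref{key}) gives $|r_\nu|\le C\sum_{\nu'}(|\beta_{\nu'}|+|\beta_{\nu'}^*|)$. The sum of the norms of the $r_\nu$ on this line is at least $\varrho_j$, because $r_\nu\in H^2$. By dominated convergence, a subsequence of $(\beta_L,\beta_R)/\varrho_j$ has a nonzero limit. Both components are nonzero, since $m_L=m_R$ implies $|\beta_L|=|\beta_R|$ on $\mathbb R$.

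If ${\cal T}\equiv1$, then $r_\nu\to0$ and $a^*/a\to0$ for $y>0$. By (\ref{key}), $r_\nu/\varrho_j$ has the same nonzero limit as $\beta_\nu^*/(2W\varrho_j)$. Lemma~\ref{zeros}(ii) then gives ${\cal T}=0$ on $(-E_0,E_0)$, a contradiction. \eop

\subsection{Continuation out of Equilibrium}

Fix $E_1\in(E_0,\Delta_*)$. Let ${\cal O}_\ell$ be the open set of pairs $({\cal P},\Delta)$ such that
\begin{itemize}
\item $\|\Delta\|_\infty<2\Lambda/c$ and $\int_{-E_0}^{E_0}|t|^2dE<E_0$;
\item $b$ has exactly one zero in $|z|<E_1$, counted with multiplicity, and none on $|z|=E_1$.
\end{itemize}
Since $b(-\bar z)=\overline{b(z)}$, this zero lies on the imaginary axis.

In the situation of Lemma~\ref{lim}, the integral of $|t|^2$ above tends to zero. By (b), (c) and Lemma~\ref{zeros}(i), the zeros of $b_j$ in $|z|\le E_1$ can accumulate only at $0$ and $\pm E_0$. We use this twice.

First, there are a ball ${\cal U}$ around ${\cal P}_0$ and a length $\ell_0$ such that no solution with ${\cal P}\in{\cal U}$ and $\ell\ge\ell_0$ lies on $\partial{\cal O}_\ell$. Otherwise there would be a convergent sequence of such solutions with ${\cal P}_j\to{\cal P}_0$. It would satisfy the hypotheses of Lemma~\ref{lim}, by Hurwitz's theorem and the bound on the integral. Its late members would then satisfy both inequalities strictly and have no zero on $|z|=E_1$. They could not be boundary points.

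Second, for large $\ell$ the solutions in ${\cal O}_\ell$ at ${\cal P}_0$ are exactly those of class one. A solution in ${\cal O}_\ell$ has its zero at the origin, so it has class one. Conversely, at ${\cal P}_0$ the matrix $K$ is divisible by $W$ at every length. Eigenvalues of bulk limits are then zeros of $D/W^2$, which excludes accumulation at $\pm E_0$. So solutions of class one lie in ${\cal O}_\ell$ for large $\ell$.

By Lemma~\ref{deg} and homotopy invariance, the degree in ${\cal O}_\ell$ equals $-2$ for all ${\cal P}\in{\cal U}$ and all large $\ell$. We take $\Delta_\ell$ to be any solution in ${\cal O}_\ell$.

\subsection{Shape and Position of the Soliton}

After shrinking ${\cal U}$, every convergent sequence in ${\cal O}_\ell$ at a fixed ${\cal P}\in{\cal U}$ has the following properties:
\begin{itemize}
\item $D(E_1)<0$, and $D$ has exactly one zero $\Delta_0$ in $(E_1,\infty)$, which is simple;
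\item $\beta_\nu\ne0$ on $[-E_1,E_1]$, and $r_\nu\ne0$ for $|z|\le E_1$, $y>0$;
\item $m_L(0)>0$ and $m_R(0)>0$.
\end{itemize}
Indeed, suppose that one of them failed for parameters tending to ${\cal P}_0$. A diagonal sequence would then contradict Lemma~\ref{lim} and Hurwitz's theorem. For zeros of $r_\nu$ near the real axis we use the limit $\kappa r_L=\beta_L^*+\beta_Rr_Lr_R$ of (\ref{key}) and its mirror image, which show that they are zeros of $\beta_\nu^*$.

Fix such a sequence. Lemma~\ref{zeros}(ii) gives $\Sigma=\{|E|\ge\Delta_0\}$, so $\Delta_0$ solves (\ref{main}). Eigenvalues of bulk limits lie in $(-E_1,E_1)$, because $G=K/q$ has only a square-root singularity at $\pm\Delta_0$. The single zero of $b_j$ tends to the origin. By Lemma~\ref{zeros}(i), some bulk limit has the eigenvalue zero.

We now count the eigenvalues. Let $|E|<E_1$ and $J=(E-\epsilon,E+\epsilon)$, and let $\Gamma$ be the closed upper semicircle over $J$. For small $\epsilon$, the product $\kappa\kappa^*\beta_L\beta_RD$ has no zeros on $\Gamma$. By Lemmas~\ref{est} and \ref{zeros}(i), $t_j\to0$ uniformly on $\Gamma$. By (\ref{q}) and continuity, $q_j$ and $r_{\nu,j}$ converge uniformly on $\Gamma$. The limits $r_\nu$ are holomorphic at $E$ and unimodular on the gap, again by (\ref{q}). So the argument of $r_{L,j}r_{R,j}$ varies by $O(\epsilon)+o(1)$ along $\Gamma$.

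Let $Z_j$ be the number of zeros of $b_j$ in $|z-E|<\epsilon$. Then $2\pi Z_j$ is the variation along $\Gamma$ of the argument of $bb^*=r_Lr_Ra^2$. Since $a$ has no zeros for $y\geq0$, (\ref{friedel}) gives
\begin{equation}
Z_j=\frac1\pi\int_JdE'\int_0^{\ell_j}\re g\,dx+O(\epsilon)+o(1).
\end{equation}
By weak convergence of the local density of states and Fatou's lemma, a bulk limit with the eigenvalue $E$ contributes at least one to the first term. Contributions from positions that recede from each other add up. But $Z_j=0$ for $E\ne0$, and $Z_j=1$ for $E=0$.

Hence no bulk limit has a nonzero eigenvalue, and the zero mode occurs at only one place $x_\ell$. By Theorem~\ref{thm1}, the profile there is a kink and all other bulk limits are $\pm\Delta_0$. Continuity fixes the sign on each side. This proves (\ref{kink}).

Finally, $M(0)=e^{I\sigma_x}$ with $I=s_L+s_R+\int_0^\ell\Delta\,dx$. So (\ref{key}) gives
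\[
\kappa(0)\tanh I=\beta_L(0)+\beta_R(0).
\]
On the imaginary axis $b_j$ is real and changes sign once near the origin. Thus $r_L/r_R=b(iy)/b(-iy)<0$ for fixed small $y$, and in the limit $r_L(0)=-r_R(0)=\pm1$. The limit $q(0)$ is both real and imaginary, so (\ref{q}) gives $p_\nu(0)=m_\nu(0)/2\kappa(0)$. Therefore
\[
|\tanh I|\to\frac{|m_L(0)-m_R(0)|}{m_L(0)+m_R(0)}<1 .
\]
So $\int\Delta\,dx$ stays bounded. By (\ref{kink}) it equals $\pm\Delta_0(\ell-2x_\ell)+o(\ell)$, and hence $x_\ell/\ell\to1/2$. This completes the proof of Theorem~\ref{thm3}. \eop

\section{Conclusions}

We have analyzed the self-consistent equation of the open TLM chain without prescribing the profile and without a variational principle. The results all rest on the relation (\ref{key}).
\begin{itemize}
\item For arbitrary reservoirs, the bulk of every NESS is reflectionless, with a single finite-gap band structure. The equal amplitude of the domains and the width of the kink follow from this.
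\item Solitons and uniform phases obey the same gap equation (\ref{main}). It contains the effect of the boundary layers, which disappears when $F_L=F_R$.
\item Exact one-soliton states exist in all sufficiently long chains, with the soliton at the center. Since ${\cal T}>0$ on $\Sigma$, they carry a finite heat current when $T_L\ne T_R$ and $\mu_\nu=0$.
\end{itemize}

All statements concern the mean-field model with wide-band contacts, positive temperatures and a smooth cutoff. Theorems~\ref{thm1} and \ref{thm2} hold arbitrarily far from equilibrium. Theorem~\ref{thm3} holds in a neighborhood of ${\cal P}_0$ whose size we have not estimated. We do not claim that every root of (\ref{main}) is realized, and we have not studied dynamical stability.

\appendix
\section{Estimates on the Green Function}

We prove Lemma~\ref{est}. Put $\rho_L=v_L/u_L$ and $\rho_R=u_R/v_R$. Then
\[
G=\frac1{1-\rho_L\rho_R}\begin{pmatrix}1+\rho_L\rho_R&-2\rho_R\\2\rho_L&-1-\rho_L\rho_R\end{pmatrix},\qquad
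\rho_R'=\Delta(1-\rho_R^2)+2iz\rho_R,
\]
with $\rho_R(0+)=\tanh s_L$. The function $\rho_L$ obeys the mirror equation, starting from $x=\ell$. We have
\[
(1-|\rho_R|^2)'=-2\Delta\,(\re\rho_R)(1-|\rho_R|^2)+4y|\rho_R|^2 .
\]
For bounded $\Delta$ this gives $0<(1-|\rho_\nu|^2)^{-1}\le C(1+y^{-1})$, which bounds $G$.

The flux $j=|u_L|^2-|v_L|^2$ is unchanged by the contacts. It satisfies $j'=-2y|\psi_L|^2\le-2yj$, with $j(0)=1-|r_L|^2$ and $j(\ell)=|t|^2$. This gives the bounds on $r_L$, $t$ and $\psi_L$. Those on $r_R$ and $\psi_R$ are obtained in the same way. The integral form of the Riccati equation gives $|\rho_R(x)|\le e^{-2yx}+\|\Delta\|_\infty/y$, and hence the limit of $r_\nu(iy)$. Variation of constants gives $\partial_za=ia^2\int\det(\psi_L,\sigma_z\psi_R)\,dx$, which is (\ref{friedel}).

When $\Delta_j(x_j+\cdot)$ tends to a bulk limit, any limit of $\rho_\nu$ solves the Riccati equation on $\mathbb R$ with $|\rho_\nu|<1$. By the flux inequality it belongs to the decaying solution. So $G$ converges to the matrix $G$ of the bulk limit. That matrix obeys the same bound and tends to $\sigma_z$ as $y\to\infty$.

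The functions $g_\pm=(1\pm\rho_L)(1\pm\rho_R)/(1-\rho_L\rho_R)$ have positive real part, since $2/g_\pm=\sum_\nu(1\mp\rho_\nu)/(1\pm\rho_\nu)$. On the real axis, flux conservation and $\det(\psi_L,\psi_R)=t$ give $\sum_\nu|u_\nu\pm v_\nu|^2=2\,\re g_\pm$. We use $|\im u\bar v|\le\frac12|u+v||u-v|$, the bound $|F_\nu|\le w$, the Schwarz inequality and the Poisson formula to obtain
\[
|{\cal F}(\Delta)(x)|\le\frac{\pi\lambda\Lambda}2\sqrt{g_+(i\Lambda)g_-(i\Lambda)}\le\frac\Lambda c .
\]
In the last step, $\rho_\nu(i\Lambda)$ is real and $(1-\rho_L^2)(1-\rho_R^2)\le(1-\rho_L\rho_R)^2$.

For bounded $\Delta$, the Poisson formula at $z=i\Omega$ gives $\int_{|E|<\Omega}\sum_\nu|\psi_\nu|^2dE\le C\Omega$ when $\Omega\ge2$. Splitting (\ref{self}) at $|E|=\Omega$ and using (\ref{ZS}), we find
\[
|{\cal F}(\Delta)(x)-{\cal F}(\Delta)(x')|\le C/\Omega+C|x-x'|\ln\Omega .
\]
This gives equicontinuity and compactness. At fixed $\ell$, the states $\psi_\nu$ depend smoothly on $\Delta$ and $s_\nu$, uniformly in real $E$. So ${\cal F}$ is differentiable in $\Delta$ and jointly continuous in $({\cal P},\Delta)$. Schauder's theorem now gives a solution.

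\end{document}
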